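\documentclass[a4paper,twoside,11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{Sharp Stability of Szarek's Inequality from Five Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S=\sum_{j=1}^n a_j\varepsilon_j$ be a Rademacher sum of variance one with $a_1\ge\cdots\ge a_n\ge0$. We give a short, self-contained proof of Xie's theorem that
\[
 \E|S|\ge\frac1{\sqrt2}+\frac{(2-\sqrt2)^{3/2}}8\left|a-\frac{e_1+e_2}{\sqrt2}\right|,
\]
where the constant is best possible. The proof expands the nonnegative quantity $\E\bigl[|S|(S^2-4m|S|+2)^2\bigr]$, with $m=\E|S|$, and estimates the odd moments by discrete integration by parts. It uses no Fourier integrals and no special functions.
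\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
Consider a sum $S=\sum_{j=1}^n a_j\varepsilon_j$, where the $\varepsilon_j$ are independent uniform random signs and $a$ is a unit vector in $\R^n$. Answering a question of Littlewood \cite{Lit30}, Szarek \cite{Sza76} showed that
\begin{equation}\label{eq:szarek}
 \E|S|\ge\frac1{\sqrt2},
\end{equation}
which is an equality for $a=(e_1+e_2)/\sqrt2$. Other proofs are due to Haagerup \cite{Haa81}, Tomaszewski \cite{Tom87}, and Lata{\l}a and Oleszkiewicz \cite{LO94}. Recently, Tang and Tkocz \cite{TT26} found that $\E|S|^3\le2\E|S|$, and that this gives \eqref{eq:szarek} by the Cauchy--Schwarz inequality.

De, Diakonikolas and Servedio \cite{DDS16} showed that the deficit in \eqref{eq:szarek} is at least a universal constant $c>0$ times the distance from $a$ to the set of extremizers. The explicit value $c=8\cdot10^{-5}$ is due to Eskenazis, Nayar and Tkocz \cite{ENT24}. Fang and Wang \cite{FW26} reached $c=1/36$, and $c=1/20$ in a revised version. The best constant was determined by Xie \cite{Xie26}.

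\subsection{Main Results}
Our purpose is to give a simpler proof of Xie's theorem, which reads as follows.

\begin{theorem}[{\cite[Theorem~1]{Xie26}}]\label{thm:stable}
Let $c=(2-\sqrt2)^{3/2}/8$. If $n\ge2$ and $a\in\R^n$ is a unit vector with $a_1\ge\cdots\ge a_n\ge0$, then
\begin{equation}\label{eq:stable}
 \E\left|\sum_{j=1}^n a_j\varepsilon_j\right|
 \ge\frac1{\sqrt2}+c\left|a-\frac{e_1+e_2}{\sqrt2}\right|.
\end{equation}
For $n\ge4$, the vector $a=\frac12(1,1,1,1,0,\ldots,0)$ gives equality, so $c$ cannot be increased.
\end{theorem}

The range $a_1+a_2\ge1$ is covered by a short conditioning argument of Fang and Wang \cite[Theorem~1]{FW26}, which we include. For $a_1+a_2\le1$, Xie proves $\E|S|\ge F(4/(a_1+a_2)^2)$, where $F$ is Haagerup's ratio of gamma functions. That proof needs Haagerup's Fourier bound, convexity properties of $F$, a Gaussian comparison, and an estimate of oscillatory tails based on the Cusa--Huygens and Kershaw inequalities. We neither use nor reprove the bound in terms of $F$. The following algebraic bound takes its place.

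\begin{theorem}\label{thm:moments}
If $n\ge2$ and $a\in\R^n$ is a unit vector with $a_1\ge\cdots\ge a_n\ge0$, then
\begin{equation}\label{eq:moments}
 \left(\E\left|\sum_{j=1}^n a_j\varepsilon_j\right|\right)^2
 \ge\frac58-\frac14\min\left\{\sum_{j=1}^n a_j^4,\ 2\sum_{j=2}^n a_j^4\right\}.
\end{equation}
When $a_1+a_2\le1$, the minimum is at most $a_1a_2$.
\end{theorem}

The idea comes from the extremizer $a=\frac12(1,1,1,1)$. There $m=\E|S|=3/4$, and the values $0,1,2$ of $|S|$ are the roots of $x(x^2-4mx+2)^2$. For general $a$, we evaluate this polynomial at $|S|$ and take expectations. The even moments are explicit. The third and fifth moments are controlled by $m$ and by a single defect $\Delta=2m-\E|S|^3\ge0$, which enters with a favorable sign. Dropping $\Delta$ gives the first term of the minimum in \eqref{eq:moments}. A large coefficient $a_1$ forces $\Delta$ to be large, and this gives the second term.

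The closest work in method is \cite[Sections~5.1--5.2]{TT26}. It contains the inequality $\Delta\ge0$, proved by the integration by parts and convexity argument used below, and it announces a companion paper deriving stability estimates from the losses in its arguments. The integration by parts formula, credited there to \cite[Lemma~4]{BMNO25}, is a form of the zero-bias identity of Goldstein and Reinert \cite{GR97}. What we add is the fifth moment estimate, the choice of polynomial, and the lower bound on $\Delta$. From \cite{Xie26} we keep the general plan of treating a dominant $a_1$ separately from a bound in terms of $\sum_j a_j^4$, and of finishing by concavity in one variable.

\subsection{Organization of Proofs}
Section~\ref{sec:proofs} opens with the statements of two lemmas, from which we deduce \eqref{eq:szarek}, Theorem~\ref{thm:moments} and Theorem~\ref{thm:stable}, in this order. Lemma~\ref{lem:odd} is proved in Section~\ref{subsec:odd}, and Lemma~\ref{lem:defect} in Section~\ref{subsec:defect}. No result from the papers above is assumed.

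\section{Proofs}\label{sec:proofs}
Fix a unit vector $a$ with $a_1\ge\cdots\ge a_n\ge0$. Write $x_+=\max\{x,0\}$, $S_j=S-a_j\varepsilon_j$, and
\[
 m=\E|S|,\qquad q=\sum_{j=1}^n a_j^4,\qquad r=\sum_{j=2}^n a_j^4,\qquad
 \Delta=\sum_{j=1}^n a_j\E(a_j^2-S_j^2)_+\ge0.
\]
Expanding the powers gives $\E S^2=1$ and $\E S^4=3-2q$. Averaging over $\varepsilon_1$ gives
\begin{equation}\label{eq:max}
 m=\E\max\{a_1,|S_1|\}\ge a_1>0.
\end{equation}

\begin{lemma}\label{lem:odd}
The third and fifth absolute moments satisfy
\[
 \E|S|^3=2m-\Delta,\qquad \E|S|^5\le4\E|S|^3-8qm+5m^2\Delta.
\]
\end{lemma}

\begin{lemma}\label{lem:defect}
The defect satisfies $\Delta\ge\frac23m(a_1^4-r)$.
\end{lemma}

As in \cite{TT26}, Lemma~\ref{lem:odd} and the Cauchy--Schwarz inequality give $1=(\E S^2)^2\le m\E|S|^3\le2m^2$, which is \eqref{eq:szarek}. By homogeneity and symmetry, $\E|X|\ge(\E X^2/2)^{1/2}$ for every Rademacher sum $X$.

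\begin{proof}[Proof of Theorem~\ref{thm:moments}]
We expand the square, insert the even moments, and apply Lemma~\ref{lem:odd}:
\begin{align*}
 0&\le\E\bigl[|S|(S^2-4m|S|+2)^2\bigr]\\
 &=\E|S|^5+(16m^2+4)\E|S|^3-8m(3-2q)-12m\\
 &\le(16m^2+8)(2m-\Delta)+5m^2\Delta+8qm-36m\\
 &=4m(8m^2-5+2q)-(8+11m^2)\Delta.
\end{align*}
Since $m^2\ge1/2$, we have $8+11m^2\ge12$. Hence, by $\Delta\ge0$ and Lemma~\ref{lem:defect},
\[
 8m^2-5+2q\ge\frac{3\Delta}m\ge2(a_1^4-r)_+.
\]
This is \eqref{eq:moments}, because $q-(a_1^4-r)_+=\min\{q,2r\}$.

Now let $a_1+a_2\le1$, and note that $r\le a_2^2(1-a_1^2)$. If $a_1^2\le a_2$, then
\[
 q\le a_2^2+a_1^2(a_1-a_2)(a_1+a_2)\le a_2^2+a_2(a_1-a_2)=a_1a_2.
\]
If $a_2\le a_1^2$, then $2r\le a_1a_2\cdot2a_1(1-a_1^2)\le a_1a_2$, since $2a_1(1-a_1^2)\le a_1^2+(1-a_1^2)^2\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Put $\sigma=a_1+a_2$ and $d=|a-(e_1+e_2)/\sqrt2|$. Then
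\[
 d^2=2-\sqrt2\,\sigma,\qquad 2-\sigma^2=\tfrac12d^2(4-d^2),\qquad 4a_1a_2\le\sigma^2.
\]
The value $\sigma=1$ corresponds to $d=d_0=\sqrt{2-\sqrt2}$, and $1/\sqrt2+cd_0=3/4$. For the vector $a=\frac12(1,1,1,1,0,\ldots,0)$ we have $\sigma=1$ and $m=3/4$, so it gives equality in \eqref{eq:stable}. It remains to prove the inequality.

\smallskip
\noindent\emph{Case 1: $\sigma\ge1$, so that $0\le d\le d_0$.} We follow \cite{FW26}. Let $R=\sum_{j\ge3}a_j\varepsilon_j$ and condition on $\varepsilon_1\varepsilon_2$. Applying Jensen's inequality to the first term below and Szarek's inequality to the second, we get
\begin{align*}
 m&=\tfrac12\E|\sigma\varepsilon_1+R|+\tfrac12\E|(a_1-a_2)\varepsilon_1+R|
 \ge\frac\sigma2+\frac{\sqrt{2-4a_1a_2}}4\\
 &\ge\frac\sigma2+\frac{\sqrt{2-\sigma^2}}4
 =\frac1{\sqrt2}+\frac{\sqrt{4-d^2}-2d}{4\sqrt2}\,d.
\end{align*}
The last fraction is a decreasing function of $d$. At $d=d_0$ the whole bound is $3/4$, so the fraction equals $c$ there. It is therefore at least $c$ on $[0,d_0]$.

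\smallskip
\noindent\emph{Case 2: $\sigma\le1$, so that $d_0\le d\le\sqrt2$.} Theorem~\ref{thm:moments} gives
\[
 m^2\ge\frac58-\frac{\sigma^2}{16}
 =\left(\frac1{\sqrt2}+cd\right)^2+d\,g(d),\qquad\text{where}\quad
 g(d)=\frac{d(4-d^2)}{32}-\sqrt2\,c-c^2d.
\]
Taking $\sigma=1$ in this identity shows that $g(d_0)=0$. Next, $c^2<(3/5)^3/64<1/17^2$, so $c+c^2<18/289<1/16$ and
\[
 g(\sqrt2)=\sqrt2\left(\frac1{16}-c-c^2\right)>0.
\]
As $g$ is concave on $[d_0,\sqrt2]$, it is nonnegative there, and \eqref{eq:stable} follows.
\end{proof}

\subsection{The odd moments}\label{subsec:odd}
Both lemmas rest on discrete integration by parts. For any function $f\colon\R\to\R$, averaging the $j$th term over $\varepsilon_j$ gives
\begin{equation}\label{eq:parts}
 \E[Sf(S)]=\sum_j a_j\E[\varepsilon_jf(S)]
 =\sum_j a_j\E\frac{f(S_j+a_j)-f(S_j-a_j)}2.
\end{equation}
This does not use the normalization of $a$.

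\begin{proof}[Proof of Lemma~\ref{lem:odd}]
Let $x\in\R$, $h\ge0$ and $Y=x+h\varepsilon$, where $\varepsilon$ is a random sign. We claim that
\begin{align}
 h\E\bigl[\varepsilon Y|Y|\bigr]&=2h^2\E|Y|-h(h^2-x^2)_+,\label{eq:three}\\
 h\E\bigl[\varepsilon Y^3|Y|\bigr]&=4h^2\E|Y|^3-8h^4\E|Y|+h(5h^2-x^2)(h^2-x^2)_+.\label{eq:five}
\end{align}
Every term is even in $x$, so we may take $x\ge0$. Then $|Y|=x+h\varepsilon$ for $x\ge h$, and $|Y|=\varepsilon Y=h+x\varepsilon$ for $x\le h$. The two identities can be read off from the resulting values:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
 &\E|Y|&\E|Y|^3&\E[\varepsilon Y|Y|]&\E[\varepsilon Y^3|Y|]\\ \hline
 x\ge h&x&x^3+3h^2x&2hx&4hx^3+4h^3x\\
 x\le h&h&h^3+3hx^2&h^2+x^2&h^4+6h^2x^2+x^4
\end{array}
\]
Now take $h=a_j$, $x=S_j$ and $\varepsilon=\varepsilon_j$, so that $Y=S$. Average over $S_j$ and sum over $j$. By \eqref{eq:parts}, the left-hand sides of \eqref{eq:three} and \eqref{eq:five} sum to $\E|S|^3$ and $\E|S|^5$. The right-hand side of \eqref{eq:three} sums to $2m-\Delta$. That of \eqref{eq:five} sums to at most $4\E|S|^3-8qm+5m^2\Delta$, because $5a_j^2-S_j^2\le5a_1^2\le5m^2$ by \eqref{eq:max}.
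\end{proof}

\subsection{The defect caused by the largest coefficient}\label{subsec:defect}
Only the first term of $\Delta$ is needed here. We bound it by applying \eqref{eq:parts} to the sum with its first summand removed.

\begin{proof}[Proof of Lemma~\ref{lem:defect}]
Set $h=a_1$, $T=S_1$, $v=\E T^2=1-h^2$ and $W=\E(h^2-T^2)_+$. Let
\[
 \psi(t)=(t^2-h^2)_+=t^2-h^2+(h^2-t^2)_+,\qquad f(t)=\int_0^t\psi(u)\,du.
\]
The function $\psi$ is convex, so it lies below its chords, and
\[
 f(x+b)-f(x-b)\le b\bigl(\psi(x+b)+\psi(x-b)\bigr),\qquad x\in\R,\ b\ge0.
\]
Thus \eqref{eq:parts}, applied to $T$, yields
\begin{equation}\label{eq:upper}
 \E[Tf(T)]\le\sum_{j\ge2}a_j^2\,\E\psi(T)=v(v-h^2+W).
\end{equation}
In the other direction, for all real $t$,
\[
 3tf(t)\ge t^4-3h^2t^2+2h^3\max\{h,|t|\}-2h^2(h^2-t^2)_+.
\]
Indeed, the two sides agree for $|t|\ge h$. For $|t|\le h$, the left-hand side is zero and the right-hand side is $t^2(t^2-h^2)\le0$. Taking expectations at $t=T$, and using $\E T^4=3v^2-2r$ and \eqref{eq:max}, we obtain
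\begin{equation}\label{eq:lower}
 3\E[Tf(T)]\ge3v(v-h^2)-2r+2h^3m-2h^2W.
\end{equation}
Comparing \eqref{eq:upper} with \eqref{eq:lower} gives $(3v+2h^2)W\ge2(h^3m-r)$. Since $W\ge0$, $3v+2h^2\le3$ and $h\le m$, we conclude that
\[
 \Delta\ge hW\ge\tfrac23(h^4m-hr)\ge\tfrac23m(h^4-r).\qedhere
\]
\end{proof}

\end{document}
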